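\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Adm}{\mathrm{Adm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

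\title{On the weight zero Euler characteristic of $\cH_{g,n}$, via fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandt, Chan and Kannan expressed the $S_n$-equivariant weight zero compactly
supported Euler characteristic of the moduli stack $\cH_{g,n}$ of pointed
hyperelliptic curves as a sum over double covers of trees. We give a short proof of
their formula. It needs no normal crossings compactification of $\cH_{g,n}$ for
$n>0$, no dual complex and no graph homology. The main point is that fiber powers of
the relevant families of nodal curves have toric singularities, so that in weight zero
they behave like finite sets.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\ge 2$, and write $\cH_{g,n}$ for the moduli stack of smooth complex
hyperelliptic curves of genus $g$ with $n$ distinct ordered points. The lowest piece
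$W_0H^i_c(\cH_{g,n};\QQ)$ of the weight filtration is a representation of $S_n$. We
are concerned with the series
\[
\mathsf{h}_g=\sum_{n\ge0}\sum_{i\ge 0}(-1)^i\ch_n W_0H^i_c(\cH_{g,n};\QQ)
\ \in\ \hat\Lambda=\QQ[[p_1,p_2,\dots]],
\]
where $\ch_n$ is the Frobenius characteristic and the $p_k$ are the power sums.

Brandt--Chan--Kannan \cite[Theorem A]{BCK} found a finite formula for $\mathsf h_g$.
It is indexed by the set $T^{<3}_{2g+2}$ of stable trees with $2g+2$ unlabelled legs,
at most two at each vertex. Such a tree $C$, with edge set $E_C$, has a canonical
double cover $P_C$; the definitions are in \S\ref{sec:trees}. For an automorphism
$\tau$ of a graph $P$, let $f(P,\tau,k)$ be $1/k$ times the compactly supported Euler
characteristic of the union of the $\tau$-orbits of size $k$ in the space $P$.

\begin{thmA}[Brandt--Chan--Kannan]
For every $g\ge2$,
\[
\mathsf{h}_g=\sum_{C\in T^{<3}_{2g+2}}\frac{(-1)^{|E_C|}}{|\Aut(P_C)|}
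\sum_{\tau\in\Aut(P_C)}\sgn(\tau|_{E_C})\prod_{k\ge1}(1+p_k)^{f(P_C,\tau,k)}.
\]
\end{thmA}

Our proof takes place over the compactification of the unpointed stack $\cH_g$ by
admissible covers. By inclusion--exclusion, $\mathsf h_g$ is a signed sum of
contributions from configurations of points on the universal curve over the
\emph{closed} boundary strata (Lemma~\ref{lem:all-trees}). Over the closed stratum of
a tree $C$, separate the branches of the nodes indexed by the edges of $P_C$. The fiber
powers of the resulting family are proper and have toric singularities, so their weight
zero cohomology records only their connected components. The family may therefore be
replaced by the vertex set of $P_C$. Regluing the nodes removes one point for each
half-edge and adds one for each edge, and this gives the product in Theorem A
(Proposition~\ref{prop:key}). Finally, the trees outside $T^{<3}_{2g+2}$ cancel by
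the binomial theorem (Lemma~\ref{lem:cancel}).

We quote only general results: additivity of weight zero Euler characteristics,
the injection of $W_0H^i$ into $H^i(\cO)$ for a proper variety, rationality of toric
singularities and their finite quotients, and the basic properties of the stack of
admissible covers. No result of \cite{BCK} is used.

\subsection{Relation to the original proof}
The argument in \cite{BCK} builds, for every $n$, a normal crossings compactification
of $\cH_{g,n}$ from pointed admissible covers, and determines its dual complex
(\S\S2--4 there). It then shows by spectral sequences that three subcomplexes are
acyclic (\S5), and evaluates their complement by a fixed point calculation on
configuration spaces of graphs (\S6). The present proof bypasses these constructions,
but it keeps two ideas from them. Lemma~\ref{lem:connected} is the counterpart of
\cite[Proposition 2.4]{BCK}, and, as in the erratum to that paper, it is proved by
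moving points on a connected cover. Lemma~\ref{lem:cancel} is a numerical version of
the argument with $3$-ends in \cite[\S5.3]{BCK}. The dual complex also carries
information about individual cohomology groups, which we do not recover.

\subsection{Related work on $\cM_{g,n}$ and configuration spaces}
The model for Theorem A is the graph sum for $\cM_{g,n}$ of
Chan--Faber--Galatius--Payne, and the quotient \eqref{eq:graph} below appears in
\cite[Proposition 3.2]{CFGP}. The formal properties of configuration spaces in
Lemma~\ref{lem:conf} go back to Getzler \cite{Get} and, in the presence of an
automorphism, to Gorsky \cite{Gor}. Inclusion--exclusion twisted by the sign on edges
is the familiar mechanism behind Deligne's weight spectral sequence; for moduli of
curves, see \cite{GK}. Several authors treat all $n$ at once by working over the
unpointed moduli space: Bibby--Chan--Gadish--Yun \cite{BCGY} do so tropically, and
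Kannan--Song \cite{KS} and Kiem \cite{Kiem} do so for $\overline{\cM}_{g,n}$, using
open strata. That fiber powers of nodal families have mild singularities was exploited,
for a different purpose, by Caporaso--Harris--Mazur \cite{CHM}. Our contribution is to
use this last fact on closed strata to obtain the terms of the graph sum directly.

\subsection{Other moduli spaces of covers}
Very little in the proof is special to double covers. Remark~\ref{rem:general}
describes the changes needed for the formula of \cite[Theorem D]{BCK} on cyclic covers
of prime degree.

\section{Configuration spaces in weight zero}\label{sec:conf}

In this section we collect the general facts that we need. Stacks are separated
Deligne--Mumford stacks over $\CC$ with quasi-projective coarse spaces, and their
rational cohomology is that of the coarse space. For a permutation $\tau$ of a finite
set $F$, we write $F/\tau$ for the set of orbits.

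\subsection{The weight zero Euler characteristic}
If a finite group $G$ acts on a stack $Y$, put
\[
\e(Y)=\sum_i(-1)^i\,[W_0H^i_c(Y;\QQ)],
\]
a virtual representation of $G$. Since $W_0$ is an exact functor on mixed Hodge
structures, the long exact sequence of a closed substack and its complement shows that
$\e$ is \emph{additive} over $G$-stable stratifications. Rational cohomology of a finite
quotient is given by invariants. So if $K$ is another finite group, and $G\times K$
acts on $Y$ and on a finite set $F$, then
\begin{equation}\label{eq:quotient}
\e\big((Y\times F)/K\big)=\big(\e(Y)\otimes\QQ[F]\big)^K .
\end{equation}

The following well-known lemma is our only way of evaluating $\e$.

\begin{lemma}\label{lem:toric}
Suppose that $Y$ has projective coarse space and is \'etale locally a normal toric
variety. Then $\e(Y)=\QQ[\pi_0(Y)]$.
\end{lemma}

\begin{proof}
We must show that $W_0H^i(Y)=0$ for $i>0$. Normal toric varieties have rational
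singularities \cite[\S3.5]{Ful}, and hence so do their finite quotients
\cite[Proposition 5.13]{KM}. Passing to the coarse space, we may assume that $Y$ is
a projective variety with rational singularities. A resolution $\rho\colon Y'\to Y$
then induces an isomorphism $H^i(Y,\cO)\cong H^i(Y',\cO)$.

For any proper variety $Y$, the natural map $H^i(Y;\CC)\to H^i(Y,\cO)$ is injective on
$W_0$ \cite[Theorem 3.1(a)]{ABW}. (The projection to the Hodge quotient
$H^i/F^1H^i$ factors through this map, and $W_0$ has type $(0,0)$.) Hence $\rho^*$
embeds $W_0H^i(Y)$ in $W_0H^i(Y')$. The latter vanishes for $i>0$, because $H^i(Y')$
is pure of weight $i$.
\end{proof}

\subsection{Generating functions}
Let $\cY\to\cB$ be a representable morphism, equivariant for a finite group $A$. Write
$\cY^n$ for the $n$th fiber power over $\cB$, with $\cY^0=\cB$, and
$\Conf_n(\cY)\subset\cY^n$ for the locus of distinct points. Both carry actions of
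$A\times S_n$. For $\tau\in A$, define
\[
Z_\tau(\cY)=\sum_{n\ge0}\frac1{n!}\sum_{\sigma\in S_n}
\Tr\big((\tau,\sigma)\mid \e(\Conf_n(\cY))\big)\,p_\sigma ,
\]
where $p_\sigma$ has one factor $p_k$ for each $k$-cycle of $\sigma$. We apply this
definition to a finite $A$-set by viewing it as a family over a point.

\begin{lemma}\label{lem:conf}
Let $F$ be a finite $A$-set and let $\tau\in A$.
\begin{enumerate}
\item We have $Z_\tau(F)=\prod_{O\in F/\tau}(1+p_{|O|})$.
\item If $F\times\cB\hookrightarrow\cY$ is an equivariant closed embedding over $\cB$,
with complement $\cY'$, then $Z_\tau(\cY)=Z_\tau(\cY')\,Z_\tau(F)$.
\item If $\e(\cY^n)=\QQ[F^n]$ as virtual representations of $A\times S_n$ for all
$n\ge0$, then $Z_\tau(\cY)=Z_\tau(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trace counts fixed points. An ordered $n$-element subset of $F$ is fixed by
$(\tau,\sigma)$ for some $\sigma$ if and only if it is a union of $\tau$-orbits. In
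that case $\sigma$ is unique, and its cycle lengths are the sizes of these orbits.
Dividing by $n!$ forgets the order.

(2) Stratify by the number of points lying in $F\times\cB$. This gives
\[
\e(\Conf_n(\cY))=\sum_{a+b=n}\Ind_{S_a\times S_b}^{S_n}
\big(\e(\Conf_a(\cY'))\otimes\QQ[\Conf_b(F)]\big),
\]
and the Frobenius characteristic turns induction into multiplication.

(3) The locus in $\cY^n$ with exactly $m$ distinct entries is
$(\Conf_m(\cY)\times\Surj(n,m))/S_m$, where $\Surj(n,m)$ is the set of surjections
$\{1,\dots,n\}\to\{1,\dots,m\}$. Thus
\[
\e(\Conf_n(\cY))=\e(\cY^n)-\sum_{m<n}
\big(\e(\Conf_m(\cY))\otimes\QQ[\Surj(n,m)]\big)^{S_m}.
\]
The same recursion holds for $F$, so $\e(\Conf_n(\cY))=\e(\Conf_n(F))$ by induction
on $n$.
\end{proof}

Let $\tau$ be an automorphism of a finite graph $P$ with vertex set $V$, edge set $E$
and half-edge set $H$. We set
\begin{equation}\label{eq:graph}
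Z_\tau(P):=\frac{Z_\tau(V)\,Z_\tau(E)}{Z_\tau(H)}=\prod_{k\ge1}(1+p_k)^{f(P,\tau,k)}.
\end{equation}
To see the second equality, cut $P$ into vertices, midpoints of edges, and open
half-edges. These cells have compactly supported Euler characteristics $1$, $1$ and
$-1$, and a power of $\tau$ that preserves a cell fixes it pointwise. Now apply
Lemma~\ref{lem:conf}(1).

\section{Admissible double covers and their closed strata}\label{sec:strata}

In this section we attach to each tree $C$ a family of nodal curves $\cX_C$ over a
smooth proper base, and prove that $Z_\tau(\cX_C)=Z_\tau(P_C)$
(Proposition~\ref{prop:key}).

\subsection{Double covers of trees}\label{sec:trees}
We record legs by weights. A \emph{stable tree} is a finite tree $C$ with integer
vertex weights $w(v)\ge0$ such that $w(v)+\val(v)\ge3$ for every $v$. Let $T_{2g+2}$
be the set of isomorphism classes of stable trees of total weight $2g+2$. The subset
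$T_{2g+2}^{<3}$ consists of the trees with all weights less than $3$.

An edge of $C\in T_{2g+2}$ is \emph{odd} or \emph{even} according to the parity of
the total weight on either side of it. Let $b(v)$ be $w(v)$ plus the number of odd
edges at $v$. This number is even, and we call $v$ \emph{ramified} if $b(v)>0$. Every
leaf is ramified. The graph $P_C$ is obtained from two copies of $C$ by identifying
them along the odd edges and the ramified vertices. A vertex of $P_C$ over $v$ is given
genus $b(v)/2-1$ if $v$ is ramified, and genus $0$ otherwise. We write
$A_C=\Aut(P_C)$ for the group of genus-preserving graph automorphisms.

Legs are not part of the space $P_C$. Allowing automorphisms to permute the legs at
each vertex would only extend $A_C$ by a group acting trivially on $P_C$ and $E_C$, and
would not change the averages in Theorem A. The next lemma makes sense of
$\tau|_{E_C}$.

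\begin{lemma}\label{lem:descend}
Every element of $A_C$ descends to a weight-preserving automorphism of $C$, and every
such automorphism of $C$ arises in this way.
\end{lemma}

\begin{proof}
A vertex of $P_C$ over a ramified vertex is a cut vertex or has valence at most $2$.
Any other vertex has valence at least $3$, and it is not a cut vertex, since the two
copies of $C$ meet at every leaf. So $A_C$ preserves the set $R$ of vertices of the
first kind. Distances to points of $R$ can be computed in $C$, and a vertex of a tree
is determined by its distances to the leaves. Hence two vertices have the same image in
$C$ exactly when they have the same distance to each point of $R$, and automorphisms
descend. They preserve $b$ and the parity of edges, hence $w$. Conversely, an
automorphism of $C$ lifts by acting on both copies.
\end{proof}

For $D\in T_{2g+2}$ and $I\subset E_D$, let $D_I$ be the tree obtained by contracting
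the edges outside $I$ and adding weights. Contracting their preimages in $P_D$ yields
the graph $P_{D_I}$. Let $\Hom(P_D,P_C)$ be the set of \emph{contractions}, that is,
pairs consisting of a subset $I\subset E_D$ and an isomorphism from $P_{D_I}\to D_I$ to
$P_C\to C$ respecting weights. The groups $A_D$ and $A_C$ act on this set. The action
of $A_C$ is free, and its orbits are the subsets $I$ with $D_I\cong C$.

\subsection{Closed strata}
Let $\Adm_g$ be the stack of admissible $\ZZ/2\ZZ$-covers of stable genus zero curves
with $2g+2$ unordered marked points, all of them branch points. Let $\cX\to\Adm_g$ be
the universal source curve. We use the following standard facts; see \cite[\S4]{HM},
\cite[\S\S3--4]{ACV} and \cite[\S5.1]{BR}.
\begin{enumerate}
\item[(A1)] The stack $\Adm_g$ is smooth and proper, and is quasi-finite over
$\overline{M}_{0,2g+2}/S_{2g+2}$. Its open substack of smooth covers is $\cH_g$.
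\item[(A2)] Near a cover whose target has dual tree $D$, there is a system of \'etale
local coordinates containing one coordinate $t_e$ for each $e\in E_D$, such that $\cX$
has local equation $xy=t_e$ at every node over $e$.
\end{enumerate}
Each proper stack below is quasi-finite over $\overline{M}_{0,2g+2}/S_{2g+2}$ or over
a power of $\overline{M}_{0,2g+3}/S_{2g+2}$, so its coarse space is projective.

A cover has \emph{type} $D$ if its target has dual tree $D$. Its source then has dual
graph $P_D$. Indeed, each component of the target carries an even number of branch
points, so induction from the leaves shows that the branched nodes are the odd ones.
The cover of the component $v$ thus has $b(v)$ branch points. Since $D$ is a tree, it
lifts to the dual graph of the source, which is the union of this lift and its
conjugate.

Now fix $C\in T_{2g+2}$, and normalize the closure of the locus of covers of type $C$.
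By (A2), over a neighborhood of a cover of type $D$ this normalization is the disjoint
union of the coordinate subspaces
\begin{equation}\label{eq:chart}
\{t_e=0\text{ for all }e\in I\},\qquad I\subset E_D,\quad D_I\cong C.
\end{equation}
The nodes over $I$ persist along \eqref{eq:chart}; call them \emph{distinguished}. They
are the edges of a locally constant graph $P_{D_I}$, whose vertices are the connected
components of the source normalized at these nodes. Let $\cB_C$ be the $A_C$-torsor,
over the normalized closure, of identifications of this graph with $P_C$. (This is the
usual construction for $\overline{\cM}_g$; compare \cite[\S XII.10]{ACG}.) Thus
$\cB_C$ is smooth and proper, and a point of $\cB_C$ is a cover together with a
contraction of its dual graph onto $P_C$. The covers of type $C$ form a dense open
substack $\cB_C^\circ$. Let $\cX_C\to\cB_C$ be the pullback of $\cX$. The group $A_C$
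acts on this family by changing the identification.

\begin{lemma}\label{lem:connected}
The stack $\cB_C$ is nonempty and connected.
\end{lemma}

\begin{proof}
We parametrize $\cB_C^\circ$. For an unramified vertex $v$, choose distinct points of
$\CC$ indexed by the edges at $v$, and take two copies of the resulting pointed
$\PP^1$, one for each copy of $C$. For a ramified vertex $v$, choose $b(v)$ distinct
points $a_j\in\CC$, indexed by the odd edges at $v$ and by $w(v)$ further labels, and
take the smooth projective curve
\[
y^2=\prod_j(x-a_j).
\]
For each even edge $e$ at $v$, choose a point $(x_e,y_e)$ on this curve, with the
$x_e\in\CC$ distinct from one another and from the $a_j$. Assign $(x_e,y_e)$ to the
first copy of $e$ and $(x_e,-y_e)$ to the second.

Gluing these curves according to $P_C$ defines a morphism from the space of choices to
$\cB_C^\circ$. It is surjective: given a cover, take a coordinate on each component of
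the target for which $\infty$ is neither a node nor a marked point. The curves
displayed above are connected, because $b(v)>0$. So, choosing one point at a time, we
see that the space of choices is an iterated fiber bundle whose fibers are connected
punctured curves. It is therefore connected.
\end{proof}

\subsection{The contribution of a closed stratum}

\begin{proposition}\label{prop:key}
For all $C\in T_{2g+2}$ and $\tau\in A_C$, we have $Z_\tau(\cX_C)=Z_\tau(P_C)$.
\end{proposition}

\begin{proof}
Let $V$, $E$ and $H$ be the sets of vertices, edges and half-edges of $P_C$. Let
$\cY\to\cB_C$ be obtained by normalizing $\cX_C$ along the distinguished nodes. Then
$\cY=\coprod_{v\in V}\cY_v$, where each $\cY_v\to\cB_C$ is a proper family of connected
nodal curves. By Lemma~\ref{lem:connected}, every fiber product of the $\cY_v$ is
connected. Hence $\pi_0(\cY^n)=V^n$ as an $(A_C\times S_n)$-set.

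Over the chart \eqref{eq:chart}, each node remaining in $\cY$ has equation $xy=t_e$
with $e\notin I$, and these $t_e$ are part of a coordinate system on $\cB_C$. So
$\cY^n$ is \'etale locally a product of an affine space and varieties of the form
\[
\operatorname{Spec}\ \CC[t,x_1,y_1,\dots,x_k,y_k]/(x_1y_1-t,\ \dots,\ x_ky_k-t).
\]
The monomials divisible by no $x_iy_i$ form a basis of this ring. Substituting
$y_i=t/x_i$ identifies them with the Laurent monomials $t^ax_1^{m_1}\cdots x_k^{m_k}$
satisfying $a\ge\sum_i\max(0,-m_i)$. These exponents are the lattice points of a convex
rational polyhedral cone, so the variety is normal and toric. Lemma~\ref{lem:toric}
now gives $\e(\cY^n)=\QQ[V^n]$ for all $n$, and Lemma~\ref{lem:conf}(3) gives
$Z_\tau(\cY)=Z_\tau(V)$.

The distinguished nodes form a copy of $E\times\cB_C$ in $\cX_C$, and their preimages
form a copy of $H\times\cB_C$ in $\cY$. The two complements are the same family
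$\cY'$. By Lemma~\ref{lem:conf}(2),
\[
Z_\tau(\cX_C)=Z_\tau(\cY')\,Z_\tau(E)\qquad\text{and}\qquad
Z_\tau(V)=Z_\tau(\cY')\,Z_\tau(H).
\]
Eliminating $Z_\tau(\cY')$ completes the proof.
\end{proof}

\section{The graph sum formula for $\mathsf{h}_g$}\label{sec:sum}

In this section we add up the contributions of the closed strata. Put
\[
z_C=\frac1{|A_C|}\sum_{\tau\in A_C}(-1)^{|E_C/\tau|}\,Z_\tau(P_C).
\]
Since $(-1)^{|E_C|}\sgn(\tau|_{E_C})=(-1)^{|E_C/\tau|}$, equation \eqref{eq:graph}
allows us to restate our goal as follows.

\begin{thmA}
For every $g\geq 2$, we have $\mathsf h_g=\sum_{C\in T^{<3}_{2g+2}}z_C$.
\end{thmA}

The two lemmas below rest on the same identity. If $\tau$ permutes a nonempty finite
set $F$, then
\begin{equation}\label{eq:binomial}
\sum_r(-1)^r\Tr\big(\tau\mid{\textstyle\bigwedge^r}\QQ[F]\big)
=\sum_{J\subset F,\ \tau J=J}(-1)^{|J/\tau|}=(1-1)^{|F/\tau|}=0.
\end{equation}

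\begin{lemma}\label{lem:all-trees}
We have $\mathsf h_g=\sum_{C\in T_{2g+2}}z_C$.
\end{lemma}

\begin{proof}
Fix $n$. Let $Y_C=\Conf_n(\cX_C)$, and let $Y_C^\circ$ be its restriction to
$\cB^\circ_C$. The stack $\cB_D^\circ$ is the $A_D$-torsor that trivializes the dual
graph over the locus of covers of type $D$. So the part of $Y_C$ over this locus is
$(Y_D^\circ\times\Hom(P_D,P_C))/A_D$. By additivity and \eqref{eq:quotient},
\[
\e(Y_C)=\sum_{D\in T_{2g+2}}\big(\e(Y_D^\circ)\otimes\QQ[\Hom(P_D,P_C)]\big)^{A_D}
\]
as virtual representations of $A_C\times S_n$. Write $\det E_C$ for the top exterior
power of $\QQ[E_C]$. A contraction identifies $E_C$ with a subset $I$ of $E_D$, and
each subset comes from one tree $C$ and one free $A_C$-orbit of contractions. Hence, as
representations of $A_D$,
\[
\bigoplus_{C:\ |E_C|=r}\big(\QQ[\Hom(P_D,P_C)]\otimes\det E_C\big)^{A_C}
\cong{\textstyle\bigwedge^r}\QQ[E_D].
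\]
Combining the two displays, we obtain
\[
\sum_C(-1)^{|E_C|}\big(\e(Y_C)\otimes\det E_C\big)^{A_C}
=\sum_D\Big(\e(Y_D^\circ)\otimes\sum_r(-1)^r{\textstyle\bigwedge^r}\QQ[E_D]\Big)^{A_D}.
\]
By \eqref{eq:binomial}, only the tree $D$ without edges contributes on the right. For
this tree, $A_D$ is trivial and $Y_D^\circ=\cH_{g,n}$. Apply $\ch_n$, compute
$A_C$-invariants by averaging, and sum over $n$. The result is
\[
\sum_C\frac{(-1)^{|E_C|}}{|A_C|}\sum_{\tau\in A_C}\sgn(\tau|_{E_C})\,Z_\tau(\cX_C)
=\mathsf h_g,
\]
and we conclude by Proposition~\ref{prop:key}.
\end{proof}

\begin{lemma}\label{lem:cancel}
We have $\sum_{C\in T_{2g+2}}z_C=\sum_{C\in T^{<3}_{2g+2}}z_C$.
\end{lemma}

\begin{proof}
When $g=2$, the one-vertex tree contributes $1+p_1$ and the tree with two vertices of
weight $3$ contributes $-(1+p_1)$. We discard these two trees.

Call an edge a \emph{$3$-end} if one of its endpoints, its \emph{tip}, is a leaf of
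weight $3$. A $3$-end is odd, so it lifts to a single pendant edge of $P_C$. Let $L$
be the set of $3$-ends of $C$, and let $D$ be the result of contracting them. The tree
$D$ has no $3$-ends, since a leaf of weight $3$ in $D$ would come from a vertex of $C$
of weight $0$ and valence $2$. Stability likewise shows that $D$ is not one of the
discarded trees. Each $\tau\in A_C$ induces an element $\bar\tau\in A_D$. Passing from
$P_C$ to $P_D$ removes, equivariantly, one copy of $L$ from the vertices, one from the
edges and two from the half-edges. Therefore
\begin{equation}\label{eq:prune}
Z_\tau(P_C)=Z_{\bar\tau}(P_D).
\end{equation}

If two $3$-ends of $C$ share a vertex, exchanging them gives an element $s\in A_C$
which is odd on $E_C$ and has $\bar s=1$. By \eqref{eq:prune}, the terms of $\tau$ and
$s\tau$ cancel, and $z_C=0$.

We group the remaining trees $C$ according to $D$. Let $U$ be the set of vertices of
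$D$ of weight at least $3$. For $J\subset U$, form $D^J$ by moving three units of
weight from each $v\in J$ to a new leaf attached at $v$. This tree is stable, because
$w(v)+\val(v)\ge5$ for $v\in U$: a leaf in $U$ has weight at least $4$, and an isolated
vertex has weight at least $8$. The $3$-ends of $D^J$ are exactly the new edges. So
the trees in the group of $D$ are the $D^J$. By Lemma~\ref{lem:descend}, their
isomorphism classes correspond to the $A_D$-orbits of subsets $J$. Moreover
$E_{D^J}=E_D\sqcup J$, and $\tau\mapsto\bar\tau$ identifies $A_{D^J}$ with the
stabilizer of $J$ in $A_D$. By \eqref{eq:prune} and the orbit--stabilizer formula, the
total contribution of these trees is
\[
\frac1{|A_D|}\sum_{\tau\in A_D}(-1)^{|E_D/\tau|}\,Z_\tau(P_D)
\sum_{J\subset U,\ \tau J=J}(-1)^{|J/\tau|}.
\]
This vanishes by \eqref{eq:binomial} unless $U=\emptyset$, in which case it is $z_D$.
The trees $D$ with $U=\emptyset$ are precisely the elements of $T^{<3}_{2g+2}$.
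\end{proof}

Lemmas~\ref{lem:all-trees} and~\ref{lem:cancel} together prove Theorem A.

\begin{remark}\label{rem:general}
Proposition~\ref{prop:key} and Lemma~\ref{lem:all-trees} depend only on having a smooth
proper base with projective coarse space, the local equations (A2), and the
connectedness of the stacks $\cB_C$. For a prime $\ell$, consider the stack of pointed
admissible $\ZZ/\ell\ZZ$-covers of genus zero curves with prescribed monodromies, not
all zero \cite{JKK}. It is proper and \'etale over the stack of admissible covers, so
it has the first two properties. Replace $P_C$ by the dual graph of the source, with
its group action, monodromies and markings, and $A_C$ by the automorphism group of
these data. The proof of Lemma~\ref{lem:connected} applies with the curves
$y^\ell=\prod_j(x-a_j)^{\mu_j}$, because a $\ZZ/\ell\ZZ$-cover of $\PP^1$ is trivial or
connected, and is totally ramified at each branch point. Lemma~\ref{lem:all-trees}
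then becomes the formula of \cite[Theorem D]{BCK} for smooth pointed covers with $n$
further distinct points on the source.
\end{remark}

\appendix
\section{Calculations for $g=2$}

As a check on conventions, we list the seven trees in $T_6$. A path is denoted by its
sequence of weights, and $q_k=1+p_k$.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c}
C & z_C\\ \hline
(6)\ \text{ and }\ (3,3) & \pm\, q_1\\
(2,1,3)\ \text{ and }\ (2,4) & \pm\dfrac12\Big(1+\dfrac{q_1^2}{q_2}\Big)\\
(2,2,2)\ \text{ and }\ (2,1,1,2) &
\pm\dfrac18\Big(\dfrac1{q_1}+\dfrac{q_1^3}{q_2^2}-\dfrac{2q_1q_2}{q_4}\Big)\\
\text{the star with three leaves} &
-\dfrac1{12}\Big(\dfrac1{q_1}-\dfrac{6q_1}{q_2}+\dfrac{2q_1^2}{q_3}
+\dfrac{q_1^3}{q_2^2}+\dfrac{2q_2q_3}{q_6}\Big)
\end{array}
\]
In each pair the first tree has the plus sign. The first two rows are the cancellations
of Lemma~\ref{lem:cancel}. The third row cancels as well, so $\mathsf h_2$ is the last
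entry, in agreement with \cite[Appendix A]{BCK}.

\end{document}
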